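\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}

\title{Functional cluster sets are unions of Strassen sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_{(n)}$ be the polygonal partial sum processes of i.i.d.\ mean zero
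random vectors in a separable Banach space, and let $\{c_n\}$ be a regular
normalizing sequence with $\sum_n\PP\{|X|\ge c_n\}<\infty$. For $\R^d$,
Einmahl and Kuelbs gave upper and lower bounds for the cluster set $\cA$ of
$\{S_{(n)}/c_n\}$. We determine $\cA$ in every separable Banach space, with no
compactness or boundedness assumption. It is the closure of the union of the
Strassen sets of those finite-dimensional ellipsoids which pass an explicit
series test. Conversely, every nonempty closed union of this form occurs, and
we identify the normalizing sequences which produce all of them. We also answer
the question of Einmahl and Kuelbs whether their planar product bound for $\cA$
holds in $\R^d$. It fails for every $d\ge3$. It becomes true after a dilation
by $1/(\sqrt2\sin(\pi/2d))$, and this constant is optimal.
\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be i.i.d.\ mean zero random vectors in a real separable
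Banach space $(B,|\cdot|)$, with partial sums $S_n$. Denote by $\cC$ the space
of continuous functions $f:[0,1]\to B$ with $f(0)=0$, under the sup-norm
$\|\cdot\|$. Let $S_{(n)}\in\cC$ be the polygon with $S_{(n)}(k/n)=S_k$,
$0\le k\le n$. Throughout the paper $\{c_n\}$ is a positive sequence, and we
assume that
\begin{gather}
c_n/\sqrt n\nearrow\infty,\label{c1}\\
\forall\eps>0\ \exists m_\eps:\quad c_n/c_m\le(1+\eps)n/m,\qquad
m_\eps\le m<n,\label{c2}\\
\sum_{n=1}^\infty\PP\{|X|\ge c_n\}<\infty.\label{c3}
\end{gather}
These are the usual conditions in laws of the iterated logarithm (LIL) for
variables whose variance may be infinite \cite{EL}. The last one is necessary
for $\{S_n/c_n\}$ to be almost surely bounded.

Put $s_n=S_{(n)}/c_n$. The sets of limit points
\[
A=C(\{S_n/c_n\})\subset B,\qquad \cA=C(\{s_n\})\subset\cC
\]
are closed and almost surely nonrandom; see \cite{Ku81} and
\cite[Proposition 3.1]{EK}. We are concerned with the shape of the functional
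cluster set $\cA$.

For real $X$ with variance one and $c_n=\sqrt{2n\log\log n}$, Strassen
\cite{St} showed that $\cA$ is the set $\cK$ of absolutely continuous $g$ with
$g(0)=0$ and $\int_0^1g'(t)^2\,dt\le1$. Kuelbs \cite{Ku85} extended this to the
domain of attraction of a Gaussian law in Banach space. Einmahl \cite{E07}
proved that on the real line, whenever $\{S_n/c_n\}$ is bounded, $\cA$ is a
multiple of $\cK$.

In higher dimensions already $A$ can be complicated. In the generalized LIL it
is symmetric and star-like, and otherwise essentially arbitrary; see Einmahl
\cite{E95} for Euclidean space, and Einmahl and Kuelbs \cite{EK01} for Banach
spaces. Infinite dimensions bring a further effect. For the classical
normalization and finite weak second moments, Alexander \cite{Al1,Al2} showed
that $A$ is either empty or $\alpha$ times the unit ball of the reproducing
kernel Hilbert space, and that every $\alpha\in[0,1]$ occurs.

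The most complete result on $\cA$ that we know of is the following. For
$A\subset\R^d$ write
$\Pi(A)=\bigcup_{x\in A}x_1\cK\times\cdots\times x_d\cK$.

\begin{known}[Einmahl and Kuelbs {\cite[Theorems 2.1--2.3]{EK}}]\label{thA}
Let $B=\R^d$ and $\limsup|S_n|/c_n<\infty$ a.s. Then $\{s_n\}$ is almost
surely relatively compact, $\cA$ is symmetric and star-like, and
\[
\{xg:x\in A,\ g\in\cK\}\subset\cA\subset\alpha_1\cK\times\cdots\times\alpha_d\cK,
\]
where $\alpha_i=\limsup|S_n^{(i)}|/c_n$. If $X$ has independent coordinates,
then $\cA=\Pi(A)$. If $d=2$, then always $\cA\subset\Pi(A)$.
\end{known}

The same paper gives series tests for an individual function to lie in $\cA$,
shows that the lower bound can be attained, and leaves open whether
$\cA\subset\Pi(A)$ for $d\ge3$.

Here we replace these bounds by an identity which holds in every separable
Banach space. We then describe all sets that occur as $\cA$, and we answer the
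question about $\Pi(A)$ with the exact constant. The proofs in \cite{EK} rest
on a strong Gaussian approximation in $\R^d$. No such approximation is
available in our setting, and we use a change of measure combined with a
coupling instead.

\section{Statement of main results}

For a bounded operator $T$ from a Hilbert space $H$ into $B$, let
\[
\cK(T)=\Bigl\{t\mapsto T\int_0^tu(s)\,ds:\ \int_0^1\|u(s)\|_H^2\,ds\le1\Bigr\}
\subset\cC .
\]
An \emph{ellipsoid} is the image $E$ of the closed unit ball of a
finite-dimensional $H$ under a linear map $T$. Its support function is
$\sigma_E(\phi)=\max_E\phi=\|T^*\phi\|$, $\phi\in B^*$. The set
$\cK_E=\cK(T)$ depends only on $E$, and we call it the \emph{Strassen set} of
$E$. It is the limit set in Strassen's theorem for Brownian motion with
covariance $TT^*$. For a segment we get $\cK_{[-x,x]}=\{xg:g\in\cK\}$.

Let $B_1^*$ be the unit ball of $B^*$ and set, with $0/0=0$,
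\[
\ell_n^2(\phi)=\frac{2n}{c_n^2}\,\E\bigl[\phi(X)^2I\{|X|\le c_n\}\bigr],\qquad
\tau_n(E,\eps)=\sup_{\phi\in B_1^*}\frac{(\sigma_E(\phi)-\eps)_+^2}{\ell_n^2(\phi)}
\in[0,\infty].
\]
Let $\cE$ be the family of all ellipsoids $E$ such that
\begin{equation}\label{test}
\sum_{n=1}^\infty n^{-1}\,\PP\{\|s_n\|<\eps\}\exp(-\tau_n(E,\eps))=\infty
\qquad\text{for all }\eps>0 .
\end{equation}
The small ball factor is modelled on Alexander's series in \cite{Al1}.

\begin{theo}\label{th1}
Under \eqref{c1}--\eqref{c3}, in any separable Banach space,
\begin{equation}\label{main}
\cA=\cl\bigcup_{E\in\cE}\cK_E .
\end{equation}
If $S_n/c_n\to0$ in probability, which is always the case in $\R^d$, the
factor $\PP\{\|s_n\|<\eps\}$ can be omitted from \eqref{test}. If $B=\R^d$ and
$A$ is bounded, the union in \eqref{main} is already closed.
\end{theo}

In particular $\cA$ is always symmetric and star-like, and $f(t)\in\sqrt t\,A$
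for $f\in\cA$. The same ellipsoids also determine $A$.

\begin{theo}\label{th2}
Assume in addition that $\{S_n/c_n\}$ is bounded in probability. Then
\[
A=\{x:[-x,x]\in\cE\}=\bigcup_{E\in\cE}E=\{f(1):f\in\cA\}.
\]
Consequently, with $E$ ranging over all ellipsoids contained in $A$,
\begin{equation}\label{bounds}
\cl\{xg:x\in A,\ g\in\cK\}\subset\cA\subset\cl\bigcup_{E\subset A}\cK_E .
\end{equation}
\end{theo}

The additional assumption cannot be removed: in Section \ref{sec9} we have
$0\in A$ while $\cA$ is empty. Next we show that \eqref{main} is the only
restriction on a nonempty $\cA$.

\begin{theo}\label{th3}
Suppose that $\{c_n\}$ satisfies \eqref{c1}, \eqref{c2} and
\begin{equation}\label{univ}
\lim_{n\to\infty}\frac{c_n^2}{n\log\log n}=\infty,\qquad
\liminf_{n\to\infty}\frac{c_{mn}}{c_n}=\sqrt m\quad\text{for all }m\ge2 .
\end{equation}
Then for every nonempty family $\cF$ of ellipsoids in $B$ there is a mean zero
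$X$ satisfying \eqref{c3} such that $S_n/c_n\to0$ in probability and
\[
\cA=\cl\bigcup_{E\in\cF}\cK_E,\qquad A=\cl\bigcup_{E\in\cF}E .
\]
If this set $A$ is compact, $\{s_n\}$ is almost surely relatively compact.

If $\dim B\ge2$ and $\{c_n\}$ satisfies \eqref{c1} and \eqref{c2} but not
\eqref{univ}, there is a family $\cF$ for which no such $X$ exists.
\end{theo}

Condition \eqref{univ} holds, for instance, for
$c_n=\sqrt{2n(\log\log n)^{1+p}}$, $p>0$. Let $A$ be any nonempty closed,
symmetric and star-like set. Taking for $\cF$ all segments $[-x,x]$ in $A$, or
all ellipsoids in $A$, we see that both bounds in \eqref{bounds} are attained.
For compact $A\subset\R^d$, the first choice is the example in
\cite[Section 8]{EK}.

Our last result concerns the product bound. Put
\[
\kappa_d=\frac1{\sqrt2\,\sin(\pi/(2d))},\qquad\text{so that}\quad
\kappa_2=1,\quad\kappa_3=\sqrt2,\quad\kappa_d\sim\frac{\sqrt2\,d}{\pi}.
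\]

\begin{theo}\label{th4}
Let $B=\R^d$, $d\ge2$. Under \eqref{c1}--\eqref{c3} we have
$\cA\subset\kappa_d\cl\Pi(A)$, and $\Pi(A)$ is closed if $A$ is bounded. There
is a Gaussian $X$ for which, with $c_n=\sqrt{2n\log\log n}$, no smaller constant
can replace $\kappa_d$. Thus $\cA\subset\Pi(A)$ fails in general for every
$d\ge3$.
\end{theo}

The paper is arranged as follows. Section \ref{sec3} collects general facts,
including the Banach space form of the compactness statement in Theorem
\ref{thA}. Section \ref{sec4} contains the main probability estimates and a
clustering criterion for a single function. The four theorems are proved in
Sections \ref{sec5}--\ref{sec8}, and Section \ref{sec9} gives the example.

\section{Some general results on cluster sets}\label{sec3}

\subsection{Notation and known inequalities}

Positive constants $c,C$ may depend on fixed parameters such as $\eps$ and $m$,
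but never on $n$. When $n$ is clear we write $Y=XI\{|X|\le c_n\}$ and
$Y_i=X_iI\{|X_i|\le c_n\}$. Set
\[
\eta_n=\frac1n+n\,\E\Bigl[\frac{|X|^3}{c_n^3}\wedge1\Bigr],\qquad
\delta_n=\frac{(n\E|Y|^2)^{1/2}+n\E|X-Y|}{c_n}.
\]
Facts 1--3 in \cite[Section 4]{EK} involve only the law of $|X|$. Together with
\eqref{c3} they give
\begin{equation}\label{facts}
\sum_n\eta_n/n<\infty,\qquad\delta_n\to0,\qquad\eta_n\to0 .
\end{equation}
So a divergent series $\sum_np_n/n$ remains divergent if we discard the indices
with $p_n<C\eta_n$.

Let $\mu$ be the law of $X$. Define $T_n:L^2(\mu)\to B$ by
$T_nh=\sqrt{2n}\,c_n^{-1}\E[h(X)Y]$, and put $\cK_n=\cK(T_n)$. Then
$\|T_n^*\phi\|=\ell_n(\phi)$ and $\|T_n\|\le\sqrt2\,\delta_n$.

With $e_{k,i}(t)=1\wedge(kt-i+1)_+$ we have $S_{(k)}=\sum_{i\le k}e_{k,i}X_i$.
For $\Lambda\in\cC^*$ put $\psi_i(x)=\Lambda(e_{k,i}x)$, so that
$|\psi_i|\le\|\Lambda\|$. Using step functions $u$ with $k$ equal steps in the
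definition of $\cK_n$, we obtain
\begin{equation}\label{var}
\frac1k\sum_{i=1}^k\ell_n^2(\psi_i)\le\Bigl(\sup_{\cK_n}\Lambda\Bigr)^2 .
\end{equation}

We freely use symmetrization, L\'evy's inequality and the contraction principle
\cite{LT}. They give, for example, $\E\|s_n\|\le8\,\E|S_n|/c_n$.

Let $(Z_i',Z_i'')$ be independent pairs of vectors in a separable Banach space,
let $a$ be a fixed vector, and put $W=\|a+\sum_i(Z_i'+Z_i'')\|$. The
Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of
$\|a+\sum_iZ_i'\|$ by $\sum_i\E\|Z_i'\|^2$. Hence
\begin{equation}\label{conc}
\E|W-\E W|\le\Bigl(\sum_i\E\|Z_i'\|^2\Bigr)^{1/2}+2\sum_i\E\|Z_i''\| .
\end{equation}
In particular, as is known from \cite{EL}, $\E\|s_n\|$ is bounded if
$\{S_n/c_n\}$ is bounded in probability, and $\E\|s_n\|\to0$ if $S_n/c_n\to0$
in probability. In $\R^d$ the latter always holds, since
$\E|S_n|\le2\delta_nc_n$ for the Euclidean norm.

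We also need the following Fuk--Nagaev inequality.

\begin{known}[Einmahl and Li {\cite[Section 3]{EL}}]\label{thB}
Let $Z_1,\ldots,Z_n$ be independent mean zero vectors in a separable Banach
space, with finite third moments. Let $V$ be the supremum of
$\sum_i\E\phi(Z_i)^2$ over the dual unit ball. With an absolute constant $C$,
for all $u>0$,
\[
\PP\Bigl\{\max_{k\le n}\Bigl\|\sum_{i\le k}Z_i\Bigr\|\ge
2\E\Bigl\|\sum_{i\le n}Z_i\Bigr\|+u\Bigr\}
\le e^{-u^2/(3V)}+Cu^{-3}\sum_{i\le n}\E\|Z_i\|^3 .
\]
\end{known}

\subsection{Comparison of Strassen sets}

\begin{lem}\label{comp}
Suppose that $\|T^*\phi\|\le\|\tilde T^*\phi\|+\eps$ for all $\phi\in B_1^*$.
Then $d(f,\cK(\tilde T))\le\eps$ for every $f\in\cK(T)$.
\end{lem}

\begin{proof}
Let $\eps'>\eps$. By the Hahn--Banach theorem, for each $h$ there is an
$\tilde h$ with $\|\tilde h\|\le\|h\|$ and $|Th-\tilde T\tilde h|\le\eps'\|h\|$.
Apply this to the values of a step function $u$ and use $\int_0^1\|u\|\le1$.
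Step functions are dense, and the lemma follows.
\end{proof}

\subsection{A criterion of Kesten type}

The next lemma is \cite[Proposition 3.5]{EK}, a functional version of a result
of Kesten \cite{Ke}, with the assumption of boundedness in probability removed.

\begin{lem}\label{kesten}
A function $f\in\cC$ belongs to $\cA$ if and only if
$\sum_nn^{-1}\PP\{\|s_n-f\|<\eps\}=\infty$ for all $\eps>0$. In this case the
series also diverges along the multiples of any fixed integer.
\end{lem}

\begin{proof}
Fix $\rho>1$, put $I_j=[\rho^j,\rho^{j+1})$ and
$a_j(\eps)=\PP\{\|s_k-f\|<\eps\text{ for some }k\in I_j\}$. By
\cite[Proposition 3.4]{EK}, $f\in\cA$ if and only if $\sum_ja_j(\eps)=\infty$
for all $\eps>0$. As $\sum_{n\in I_j}n^{-1}$ is bounded, our condition is
sufficient.

For necessity, note that $s_n(t)=(c_k/c_n)s_k(nt/k)$ for $n\le k$. By
\eqref{c2} and the uniform continuity of $f$, we can choose $\rho$ so close to
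$1$ that $\|s_k-f\|<\eps$ implies $\|s_n-f\|<2\eps$ whenever $n$ is large and
$n\le k\le\rho^2n$. Hence $\PP\{\|s_n-f\|<2\eps\}\ge a_j(\eps)$ for
$n\in I_{j-1}$ and large $j$. Finally, the sum of $n^{-1}$ over the multiples
of $m$ in $I_{j-1}$ tends to $m^{-1}\log\rho>0$.
\end{proof}

\subsection{Compactness}

For spaces with the approximation property the next statement is
\cite[Proposition 3.3]{EK}.

\begin{propo}\label{compact}
If $\{S_n/c_n\}$ is almost surely relatively compact, then so is $\{s_n\}$.
\end{propo}

\begin{proof}
Let $\{\phi_i\}\subset B_1^*$ be a sequence which separates points. By Theorem
\ref{thA} with $d=1$, almost surely each sequence $\{\phi_i(s_n)\}_n$ is
equicontinuous. All values $s_n(t)$ lie in the closed convex hull $K$ of
$\{0\}\cup\{S_k/c_k\}$, which is compact. On the compact set $K-K$ the $\phi_i$
generate the norm topology. So $\{s_n\}$ is equicontinuous, and the
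Arzel\`a--Ascoli theorem applies.
\end{proof}

\section{Clustering in Banach space}\label{sec4}

For $f\in\cC$ let
$J_n(f,\eps)=\inf\{\lambda\ge0:d(f,\sqrt\lambda\,\cK_n)<\eps\}$, with
$\inf\emptyset=\infty$. The aim of this section is the following criterion,
whose counterpart in $\R^d$ is \cite[Lemma 5.1]{EK}.

\begin{theo}\label{crit}
A function $f\in\cC$ belongs to $\cA$ if and only if
\begin{equation}\label{ftest}
\sum_{n=1}^\infty n^{-1}\,\PP\{\|s_n\|<\eps\}\exp(-J_n(f,\eps))=\infty
\qquad\text{for all }\eps>0 .
\end{equation}
\end{theo}

We need three lemmas. In each of them, ``large $n$'' is uniform in
$\Lambda,F,g,p$ and $\lambda$.

\begin{lem}\label{upper}
Fix an integer $m\ge1$ and $\eps>0$. There is a constant $C$ such that for
large $n$, all $\Lambda\in\cC^*$ with $\|\Lambda\|\le1$, and all
$\lambda\ge0$,
\begin{equation}\label{up}
\PP\Bigl\{\Lambda(S_{(mn)})/c_n>\sqrt{m\lambda}\,\sup_{\cK_n}\Lambda+2\eps\Bigr\}
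\le e^{-\lambda}+C\eta_n .
\end{equation}
Consequently, if $F\in\cC$ and
$\PP\{\|S_{(mn)}/c_n-F\|<\eps\}\ge p\ge2C\eta_n$, then
$d(F,\sqrt{m\lambda}\,\cK_n)\le3\eps$ for $\lambda=\log(3/p)$.
\end{lem}

\begin{proof}
Take $\psi_i$ as in \eqref{var} with $k=mn$, and put
$\xi_i=\psi_i(Y_i-\E Y)/c_n$. Outside an event of probability at most
$m\eta_n$ we have $\Lambda(S_{(mn)})/c_n\le\sum_i\xi_i+m\delta_n$. Also
$\sum_i\E|\xi_i|^3\le8m\eta_n$, and by \eqref{var} the variance $V$ of
$\sum_i\xi_i$ is at most $\frac m2(\sup_{\cK_n}\Lambda)^2$.

Let $Z$ be centered normal with variance $V$. Apply Lindeberg's replacement
method to a smooth function lying between the indicators of $(a+\eps,\infty)$
and $(a,\infty)$. This gives
$\PP\{\sum_i\xi_i>a+\eps\}\le\PP\{Z>a\}+C\eta_n$ for all $a$. Since
$\PP\{Z>\sqrt{2V\lambda}\}\le e^{-\lambda}$, we obtain \eqref{up}.

If $d(F,\sqrt{m\lambda}\,\cK_n)>3\eps$, there is a $\Lambda$ of norm one with
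$\Lambda(F)>\sqrt{m\lambda}\sup_{\cK_n}\Lambda+3\eps$. Then \eqref{up} gives
$p\le p/3+p/2$, a contradiction.
\end{proof}

The next lemma takes the place of the Gaussian estimate for shifted balls from
\cite{KLL} which is used in \cite{EK}. As in Cram\'er's method, we tilt the law
of the summands. The difficulty is that the event to be shifted may itself be
very unlikely. We overcome it by producing the tilt through resampling a small
fraction of the summands.

\begin{lem}\label{shift}
Fix $\eps>0$ and $1<q\le2$. For large $n$ the following holds. Suppose that
$F\in\cC$, that $\PP\{\|s_n-F\|<\eps\}\ge p\ge\eta_n^{1/4}$, and that
$g\in\sqrt\lambda\,\cK_n$ with $0\le\lambda\le\log(1/\eta_n)$. Then
\[
\PP\{\|s_n-F-g\|<400\eps\}\ge(p/2)^{q/(q-1)}\exp(-q^2\lambda).
\]
\end{lem}

\begin{proof}
Put $M=\lceil\eta_n^{-1/2}\rceil$, $\gamma=1/M$, $N=\lfloor n/M\rfloor$ and
$e_i=e_{n,i}$. Since $\eta_n\ge1/n$, we have $N\to\infty$ and
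$\lambda\le\log n$.

\emph{Step 1. The densities.}
Write $g(t)=\sqrt\lambda\,T_n\int_0^tu$ with $\int_0^1\|u\|^2\le1$. Define
functions on $B$ by
\[
v_i=\sqrt{2\lambda n}\;I\{|\cdot|\le c_n\}\int_{(i-1)/n}^{i/n}u(s)\,ds,\qquad
\tilde v_i=v_iI\{|v_i|\le\gamma/2\},\qquad h_i=\tilde v_i-\E\tilde v_i(X).
\]
Then $|h_i|\le\gamma$, $\E h_i(X)=0$, and
$\sum_i\E h_i^2(X)\le\sum_i\E v_i^2(X)\le2\lambda$.

The polygon $c_n^{-1}\sum_ie_i\E[v_i(X)X]$ interpolates $g$ at the points
$i/n$, so it is within $\sqrt{\lambda/n}\,\|T_n\|\to0$ of $g$. As $\E X=0$, we
have $\E[h_i(X)X]=\E[\tilde v_i(X)X]$. By H\"older's inequality,
\[
c_n^{-1}\sum_i\E\bigl[|v_i(X)-\tilde v_i(X)|\,|Y|\bigr]
\le\eta_n^{1/3}\bigl(2\lambda\sqrt{2/\gamma}\,\bigr)^{2/3}
\le C\eta_n^{1/6}\log^{2/3}(1/\eta_n)\to0 .
\]
So for large $n$,
\begin{equation}\label{drift}
\Bigl\|g-c_n^{-1}\sum_ie_i\E[h_i(X)X]\Bigr\|<\eps .
\end{equation}

\emph{Step 2. Short sums are small.}
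On the event $\{\|s_n-F\|<\eps\}$, each of the $M$ independent increments
$S_{jN}-S_{(j-1)N}$ is within $2\eps c_n$ of a nonrandom vector. For one of
these vectors, say $a$, we therefore have
\[
\PP\{|S_N-a|<2\eps c_n\}\ge p^{1/M}\ge1/2
\]
when $n$ is large. By \eqref{conc}, the mean absolute deviation of $|S_N-a|$ is
at most $2\delta_nc_n$. Hence
$\E|S_N-a|\le(2\eps+4\delta_n)c_n\le3\eps c_n$. Since $\E S_N=0$, also
$|a|\le3\eps c_n$, and so $\E|S_N|\le6\eps c_n$. Because $\E|S_k|$ is
nondecreasing and subadditive in $k$,
\begin{equation}\label{short}
\E|S_k|\le6\eps c_n(1+k/N),\qquad k\ge0 .
\end{equation}

\emph{Step 3. Resampling.}
Let $\xi_i$ be Bernoulli variables with mean $\gamma$, and let $X_i'$ have law
$(1+h_i/\gamma)\mu\le2\mu$. All these variables are taken independent of each
other and of the $X_i$. Put $D_i=\xi_i(X_i'-X_i)$. Then $\hat X_i=X_i+D_i$ has
law $(1+h_i)\mu$, and $\E D_i=\E[h_i(X)X]$. We estimate
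$W=\|\sum_ie_i(D_i-\E D_i)\|$.

Let $r_i$ be Rademacher variables and $U_i$ uniform variables on $[0,1]$,
independent of everything else. Symmetrization and L\'evy's inequality give
\[
\E W\le4\E\Bigl|\sum_ir_i\xi_iX_i\Bigr|+4\E\Bigl|\sum_ir_i\xi_iX_i'\Bigr| .
\]
Now $\xi_iX_i$ has the law of $I\{U_i\le\gamma\}X_i$, and $\xi_iX_i'$ has the
law of $I\{U_i\le\gamma+h_i(X_i)\}X_i$. By the contraction principle and
\eqref{short}, each of the two expectations on the right is at most
\[
\E\Bigl|\sum_ir_iI\{U_i\le2\gamma\}X_i\Bigr|\le12\eps c_n(1+2\gamma n/N)
\le48\eps c_n .
\]
So $\E W\le384\eps c_n$. Split $D_i$ by truncating $X_i$ and $X_i'$ at $c_n$.
Then \eqref{conc} gives
\[
\E|W-\E W|\le(\sqrt{6\gamma}+6\gamma)\delta_nc_n\le9\sqrt\gamma\,\delta_nc_n .
\]
As $\sqrt\gamma\le p$ and $\delta_n\to0$, Markov's inequality yields
$\PP\{W>385\eps c_n\}\le p/2$ for large $n$.

Let $\hat s_n=c_n^{-1}\sum_ie_i\hat X_i$, and let $G$ be the open ball in $\cC$
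with center $F+g$ and radius $400\eps$. Recalling \eqref{drift}, we have shown
that $\PP\{\hat s_n\in G\}\ge p/2$.

\emph{Step 4. Change of measure.}
Put $L=\prod_i(1+h_i(X_i))$. For large $n$ and $|x|\le\gamma$, Taylor's formula
gives $(1+x)^q\le1+qx+\frac12q^2(q-1)x^2$. Hence
$\E L^q\le\exp(q^2(q-1)\lambda)$. The assertion follows from
\[
p/2\le\PP\{\hat s_n\in G\}=\E[L\,I\{s_n\in G\}]
\le(\E L^q)^{1/q}\,\PP\{s_n\in G\}^{1-1/q}.\qedhere
\]
\end{proof}

\begin{lem}\label{centre}
Fix $\eps>0$. For large $n$, if $\PP\{\|s_n-F\|<\eps\}\ge p\ge\eta_n^{1/4}$ for
some $F\in\cC$, then $\PP\{\|s_n\|<404\eps\}\ge p^6/324$.
\end{lem}

\begin{proof}
Put $\lambda=\log(3/p)$. Lemma \ref{upper} with $m=1$ gives a
$g\in\sqrt\lambda\,\cK_n$ with $\|F-g\|<4\eps$. Now apply Lemma \ref{shift} to
$-g$ with $q=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
In both directions we pass from the index $mn$ to the index $n$. This replaces
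the small ball probability by its $m$th root, which compensates for the powers
lost in Lemmas \ref{shift} and \ref{centre}.

(i) \emph{Necessity.} Let $f\in\cA$ and $0<\eps<1$. Fix an integer
$m\ge6/\eps$ and put $p_n=\PP\{\|s_{mn}-f\|<\eps/(4m)\}$. By Lemma \ref{kesten},
$\sum_np_n/n=\infty$. We keep only the large $n$ with $p_n\ge C\eta_n$, where
$C$ is a large constant. Since $r=c_{mn}/c_n$ lies in $[\sqrt m,2m]$,
\[
\PP\{\|S_{(mn)}/c_n-rf\|<\eps/2\}\ge p_n .
\]
Lemma \ref{upper} gives $d(f,\sqrt\lambda\,\cK_n)\le3\eps$ with
$\lambda=\log(3/p_n)$. Put $\eps'=(404+\|f\|)\eps$. Shrinking the approximating
function by the factor $1-\eps$, we get
$J_n(f,\eps')\le(1-\eps)\log(3/p_n)$.

Cut $S_{(mn)}/c_n$ into $m$ independent copies of $s_n$. On the event displayed
above, each copy is within $\eps$ of a nonrandom element of $\cC$. So for some
$F\in\cC$ we have $\PP\{\|s_n-F\|<\eps\}\ge p_n^{1/m}\ge\eta_n^{1/4}$. By Lemma
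\ref{centre},
\[
\PP\{\|s_n\|<\eps'\}\ge cp_n^{6/m}\ge cp_n^\eps .
\]
Thus the $n$th term of \eqref{ftest}, with $\eps'$ in place of $\eps$, is at
least $cp_n/n$. As $\eps$ was arbitrary, \eqref{ftest} follows.

(ii) \emph{Sufficiency.} Assume \eqref{ftest}. Fix $\eps>0$, $1<q\le2$ and an
integer $m\ge\max\{4,q/(q-1)\}$. Put $\eps_0=\eps/(8m)$ and
\[
p_n=\PP\{\|s_n\|<\eps\},\qquad
\lambda_n=1+\min\{J_k(f,\eps_0):mn\le k<m(n+1)\}.
\]
Let $n$ be large and $mn\le k<m(n+1)$. Then $c_k\le4mc_n$. Looking at $m$
disjoint blocks of length $n$, we find $\PP\{\|s_k\|<\eps_0\}\le p_n^m$. So
\eqref{ftest} implies $\sum_nn^{-1}p_n^me^{-\lambda_n}=\infty$. Discard the $n$
with $p_n^me^{-\lambda_n}<\eta_n$. The others satisfy $p_n\ge\eta_n^{1/4}$ and
$\lambda_n\le\log(1/\eta_n)$.

For $k$ as above and $\phi\in B_1^*$, condition \eqref{c1} gives
\[
\ell_k^2(\phi)\le\ell_n^2(\phi)+2k\,\PP\{|X|>c_n\}\le\ell_n^2(\phi)+4m\eta_n .
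\]
Since $\lambda_n\eta_n\to0$ along the remaining indices, Lemma \ref{comp} yields
a $g\in\sqrt{\lambda_n}\,\cK_n$ with $\|f-g\|<\eps$. Applying Lemma \ref{shift}
with $F=0$ to the function $g/q$, we obtain
\[
\PP\{\|s_n-f\|<401\eps+(q-1)\|f\|\}\ge2^{-m}p_n^me^{-\lambda_n}.
\]
As $\eps$ and $q$ were arbitrary, Lemma \ref{kesten} shows that $f\in\cA$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec5}

Observe that $\tau_n(E,\eps)\le\lambda$ if and only if
$\sigma_E\le\sqrt\lambda\,\ell_n+\eps$ on $B_1^*$. By Lemma \ref{comp} we
therefore have $J_n(f,2\eps)\le\tau_n(E,\eps)$ for $f\in\cK_E$. So Theorem
\ref{crit} gives $\cK_E\subset\cA$ for $E\in\cE$. Since $\cA$ is closed, this
proves the inclusion ``$\supset$'' in \eqref{main}.

For the converse, let $f\in\cA$ and fix $k\ge1$. Let $f_k$ be the polygon which
interpolates $f$ at the points $j/k$, and let $x_1,\ldots,x_k$ be its slopes.
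We shall construct an ellipsoid in the span of these slopes from a limit of
Gram matrices.

For $i\ge1$ and each $n$ with $J_n(f,1/i)<\infty$, put
$\lambda_{n,i}=J_n(f,1/i)+1$. Choose $u$ with $\int_0^1\|u\|^2\le1$ such that
the function $t\mapsto\sqrt{\lambda_{n,i}}\,T_n\int_0^tu$ is within $1/i$ of
$f$. The vectors $u_j=k\int_{(j-1)/k}^{j/k}u\in L^2(\mu)$ satisfy
\begin{equation}\label{slopes}
|x_j-\sqrt{\lambda_{n,i}}\,T_nu_j|\le2k/i,\qquad\sum_{j=1}^k\|u_j\|^2\le k .
\end{equation}
Their Gram matrix $G_{n,i}$ thus lies in the compact set of positive
semidefinite $k\times k$ matrices with trace at most $k$.

Give $G_{n,i}$ the weight $n^{-1}\PP\{\|s_n\|<1/i\}e^{-\lambda_{n,i}}$. For
fixed $i$ the total weight is infinite, by Theorem \ref{crit}. By compactness
there is a matrix $G_i$ such that every neighborhood of $G_i$ has infinite
weight. Let $G$ be a limit point of $\{G_i\}$, and for $\delta>0$ define the
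ellipsoid
\[
E_\delta=\Bigl\{\sum_{j=1}^ka_jx_j:\ a\in\R^k,\
\langle a,(G+\delta I)a\rangle\le1\Bigr\}.
\]

We claim that $E_\delta\in\cE$. Given $\eps>0$, choose $i$ such that
$\|G_i-G\|<\delta$ in operator norm, $1/i\le\eps$, and
$2k\sqrt{k/\delta}\le i\eps$. The indices $n$ with $\|G_{n,i}-G\|<\delta$ have
infinite total weight. Take such an $n$, and let
$\langle a,(G+\delta I)a\rangle\le1$. Then
\[
\Bigl\|\sum_ja_ju_j\Bigr\|^2=\langle a,G_{n,i}a\rangle\le1,\qquad
\sum_j|a_j|\le\sqrt{k/\delta}.
\]
By \eqref{slopes}, $\sum_ja_jx_j$ is within $\eps$ of
$\sqrt{\lambda_{n,i}}\,T_n\sum_ja_ju_j$. Hence
$\tau_n(E_\delta,\eps)\le\lambda_{n,i}$, and the claim follows.

The slope $x_j$ is the image of the $j$th coordinate vector, whose squared norm
for the form $G+\delta I$ is $G_{jj}+\delta$. As
$k^{-1}\sum_j(G_{jj}+\delta)\le1+\delta$, we get
$f_k/\sqrt{1+\delta}\in\cK_{E_\delta}$. Letting $\delta\to0$ and then
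$k\to\infty$ completes the proof of \eqref{main}.

If $S_n/c_n\to0$ in probability, then $\PP\{\|s_n\|<\eps\}\to1$, so this factor
can be omitted. Finally, let $B=\R^d$ and let $A$ be bounded. Every $E\in\cE$
equals $\{f(1):f\in\cK_E\}$, and hence lies in $A$. If $E$ and $E'$ have
Hausdorff distance at most $\delta$, then
$\tau_n(E,\eps+\delta)\le\tau_n(E',\eps)$. So $\cE$ is closed, and hence
compact, in the Hausdorff metric. Each $\cK_E$ is compact, and it depends
continuously on $E$ by Lemma \ref{comp}. The union in \eqref{main} is therefore
closed.\qed

\section{Proof of Theorem \ref{th2}}\label{sec6}

By Theorem \ref{th1} we have
\[
\{x:[-x,x]\in\cE\}\subset\bigcup_{E\in\cE}E\subset\{f(1):f\in\cA\}\subset A .
\]
So it is enough to show that $x\in A$ implies $[-x,x]\in\cE$; the bounds
\eqref{bounds} then follow from \eqref{main}. The task is to derive a small
ball estimate for the whole path from one for its endpoint.

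Fix $R_0\ge1$ with $\E\|s_n\|\le R_0$ for all $n$. We begin with a covering
lemma. Its second half is the packing argument which Kuelbs and Li \cite{KL}
used for Gaussian measures.

\begin{lem}\label{cover}
There are constants $R,C\ge1$ such that the following holds for large $n$. For
all $K\ge1$ and $\beta\in[C\eta_n,1]$ there is a set $\cN\subset\cC$ with at
most $16(2/\beta)^{1/K^2}$ elements such that
$\PP\{d(s_n,\cN)\ge KR\}\le\beta$.
\end{lem}

\begin{proof}
Put $\lambda=\log(2/\beta)$, and let $\mathcal U$ be the unit ball of $\cC$.
The Minkowski functional $\|\cdot\|_*$ of $\mathcal U+\sqrt\lambda\,\cK_n$ is an
equivalent norm on $\cC$, with $\|\cdot\|_*\le\|\cdot\|$. Apply Theorem
\ref{thB} for this norm to $Z_i=e_{n,i}(Y_i-\E Y)/c_n$, with $u=2$. By
\eqref{var} we have $V\le1/(2\lambda)$. Moreover
$\E\|\sum_iZ_i\|_*\le R_0+2\delta_n$, and $\|s_n-\sum_iZ_i\|\le\delta_n$ except
with probability $\eta_n$. With $R_1=2R_0+3$ it follows that
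\[
\PP\{s_n\notin R_1(\mathcal U+\sqrt\lambda\,\cK_n)\}\le e^{-\lambda}+C'\eta_n\le\beta,
\]
provided that $C$ is large enough.

Let $\cN_0$ be a maximal subset of $(2K)^{-1}\sqrt\lambda\,\cK_n$ whose points
have mutual distances at least $1600R_0$. Use Lemma \ref{shift} with $F=0$,
$\eps=2R_0$, $p=1/2$ and $q=2$. It shows that $s_n$ falls into each of the
disjoint open balls of radius $800R_0$ around the points of $\cN_0$ with
probability at least $e^{-\lambda/K^2}/16$. So $\cN_0$ has at most
$16e^{\lambda/K^2}$ elements. Take $\cN=2KR_1\cN_0$ and $R=3201R_0R_1$.
\end{proof}

Now let $x\in A$.

\emph{Step 1. A divergent series.}
We claim that for every integer $a\ge1$ and every $\eps>0$,
\begin{equation}\label{point}
\sum_\nu\nu^{-1}\PP\{|S_{a\nu}/c_{a\nu}-x|<3\eps\}=\infty .
\end{equation}
This is the standard stopping argument (compare \cite{Ke,E95}). Let
$I_j=[\rho^j,\rho^{j+1})$, and let $G_j$ be the event that $|S_k/c_k-x|<\eps$
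for some $k\in I_j$. By the Borel--Cantelli lemma, $\sum_j\PP(G_j)=\infty$. If
$\rho$ is close to $1$ and $j$ is large, then for $k\in I_j$ and
$n\in I_{j+1}$,
\[
\E|S_n-S_k|\le R_0\sqrt{1-\rho^{-2}}\,c_n\le\eps c_n/2,\qquad
(1-c_k/c_n)|x|\le\eps .
\]
Stopping at the first $k$ which realizes $G_j$, we get
$\PP\{|S_n/c_n-x|<3\eps\}\ge\PP(G_j)/2$ for $n\in I_{j+1}$. This gives
\eqref{point}.

\emph{Step 2. Choice of a good scale.}
Fix $0<\eps<1$. Choose integers $m\ge16R^2/\eps^2$ and $L\ge24m/\eps$. Put
$K=\sqrt L$, and let $M$ be a multiple of $m$ with $\sqrt M\ge2mK$. For
$\nu\ge1$ and $0\le l\le L+1$ set
\[
n_l=M^{L+1-l}\nu,\qquad r_l=KRc_{n_l}.
\]
By \eqref{c1}, $r_{l+1}\le r_l/2$ and $2r_{l+1}\le Rc_{n_l}/m$. By \eqref{c2}
and \eqref{point}, the numbers
\[
p=p_\nu=\PP\{|S_{n_0}-c_{n_0}x|<\eps c_\nu\}
\]
satisfy $\sum_\nu p_\nu/\nu=\infty$. By \eqref{facts} we may keep only the large
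$\nu$ with $p\ge C\sum_{l=1}^L(\eta_{n_l}+\eta_{mn_l})$, where $C$ is a large
constant.

Write $S_{n_0}=U_0+U_1+\cdots+U_L$, where $U_l$ is the sum over a block of
length $n_l$ for $1\le l\le L$, the blocks are disjoint, and $U_0$ is the rest.
Apply Lemma \ref{cover} to each block with $\beta=p/(2L)$. Outside an event of
probability at most $p/2$, each $U_l$ with $l\ge1$ is within $r_l$ of one of at
most $16(4L/p)^{1/L}$ nonrandom points. Hence there are $y_1,\ldots,y_L\in B$
such that
\[
\PP\bigl\{|S_{n_0}-c_{n_0}x|<r_{L+1},\ |U_l-y_l|<r_l\text{ for }1\le l\le L\bigr\}
\ge cp^2 .
\]
On this event $U_l$ is within $r_{l+1}+\cdots+r_{L+1}\le2r_{l+1}$ of
\[
c_{n_0}x-U_0-\cdots-U_{l-1}-y_{l+1}-\cdots-y_L,
\]
a vector determined by $U_0,\ldots,U_{l-1}$. Successive conditioning gives
\[
cp^2\le\prod_{l=1}^L\sup_{y\in B}\PP\{|S_{n_l}-y|<Rc_{n_l}/m\}.
\]
So there are $N\in\{n_1,\ldots,n_L\}$ and $y\in B$ with
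$q:=\PP\{|S_N-y|<Rc_N/m\}\ge cp^{2/L}$.

\emph{Step 3. From the endpoint to the path.}
Lemma \ref{cover} with $K=1$ and $\beta=q/2$ gives an $F\in\cC$ such that
\[
\PP\{|S_N-y|<Rc_N/m,\ \|s_N-F\|<R\}\ge q^2/128 .
\]
Put $k=mN$, and require this event for each of $m$ consecutive blocks of length
$N$. Any two paths of $S_{(k)}$ meeting this requirement are at distance less
than $4Rc_N\le4Rc_k/\sqrt m\le\eps c_k$. So for some $F'\in\cC$,
\[
\PP\{\|s_k-F'\|<\eps\}\ge cp^{4m/L}\ge cp^{\eps/6}\ge\eta_k^{1/4}.
\]
By Lemma \ref{centre}, $\PP\{\|s_k\|<404\eps\}\ge cp^\eps$.

\emph{Step 4. Conclusion.}
The ratio $m'=n_0/k$ is an integer which takes at most $L$ values, and
$c_{n_0}/c_k\ge\sqrt{m'}$. Put $\lambda=\log(3/p)$. Apply \eqref{up} with
$(m',k)$ in place of $(m,n)$ and with $\Lambda(f)=\phi(f(1))$, for which
$\sup_{\cK_k}\Lambda=\ell_k(\phi)$. The right-hand side of \eqref{up} is then
less than $p$. By the definition of $p$, and since $c_\nu\le c_k$, it follows
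that
\[
\phi(x)\le\sqrt\lambda\,\ell_k(\phi)+3\eps,\qquad\phi\in B_1^* .
\]
With $\eps'=(404+|x|)\eps$ this gives
$\tau_k([-x,x],\eps')\le(1-\eps)\lambda$. Together with Step 3,
\[
k^{-1}\PP\{\|s_k\|<\eps'\}\exp(-\tau_k([-x,x],\eps'))\ge cp_\nu/\nu .
\]
Each $k$ arises from at most $L$ values of $\nu$, so the series in \eqref{test}
diverges for $\eps'$. As $\eps$ was arbitrary, $[-x,x]\in\cE$.\qed

\section{Proof of Theorem \ref{th3}}\label{sec7}

As in the constructions of \cite{E95,EK01,EK}, we let the truncated covariance
of $X$ take different shapes on widely separated scales.

\emph{Step 1. The scales.}
By the first part of \eqref{univ}, the series
$\sum_nn^{-1}\exp(-c_n^2/(2nv))$ converges for every $v>0$. So for each $N$
there is a unique $v(N)>0$ with
\begin{equation}\label{vN}
\sum_{n\ge N}n^{-1}\exp\Bigl(-\frac{c_n^2}{2nv(N)}\Bigr)=1,
\end{equation}
and $v(N)\to\infty$. Put $\lambda(N)=c_N^2/(2Nv(N))$. By the second part of
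\eqref{univ}, for each $m$ there are infinitely many $N$ with
$c_{mN}^2/(mN)\le2c_N^2/N$. For these $N$, \eqref{vN} gives
$e^{-2\lambda(N)}\log m\le1$. Hence $\limsup_N\lambda(N)=\infty$.

Let $E_1,E_2,\ldots$ be a sequence in $\cF$ which is dense in the Hausdorff
metric and in which each term is repeated infinitely often. By Lemma
\ref{comp}, the set $\cA'=\cl\bigcup_{E\in\cF}\cK_E$ equals
$\cl\bigcup_j\cK_{E_j}$. Write $\sigma_{E_j}^2(\phi)=\sum_l\phi(x_{j,l})^2$
with finitely many nonzero vectors $x_{j,l}$, and put
$b_j=1+\sum_l|x_{j,l}|$. We can choose $n_1<n_2<\cdots$ inductively so that
$v_j=v(n_j)$ and $\lambda_j=\lambda(n_j)$ satisfy
\begin{equation}\label{choice}
\lambda_j\ge4^jb_j^2,\qquad v_j\ge j^2\sum_{i<j}v_ib_i^2,\qquad
\sum_{n_j\le n<n_{j+1}}n^{-1}e^{-w_n}\ge\frac12 .
\end{equation}
Here $w_n=c_n^2/(2nv_j)\ge\lambda_j$ for $n_j\le n<n_{j+1}$. By \eqref{vN},
\begin{equation}\label{conv}
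\sum_{n\ge n_1}n^{-1}e^{-\theta w_n}\le\sum_je^{-(\theta-1)\lambda_j}<\infty,
\qquad\theta>1 .
\end{equation}

\emph{Step 2. The random vector.}
For all $j$ and $l$, put mass $v_j|x_{j,l}|^2/(2c_{n_j}^2)$ at each of the two
points $\pm c_{n_j}x_{j,l}/|x_{j,l}|$. Put the remaining mass at $0$, and let
$X$ have this symmetric law. Since
$n_j\PP\{|X|=c_{n_j}\}\le b_j^2/(2\lambda_j)\le4^{-j}$, the law is well defined
and \eqref{c3} holds.

The summands of norm $c_{n_j}$ contribute at most $b_j\sqrt{nv_j}/c_n$ to
$\E|S_n|/c_n$. This bound tends to zero as $n\to\infty$, and it is at most
$2^{-j}$ for $n\ge n_j$. The summands of norm greater than $c_n$ contribute at
most $\delta_n$. By dominated convergence, $\E|S_n|/c_n\to0$.

For $n_j\le n<n_{j+1}$ we have
$w_n\ell_n^2=\sum_{i\le j}(v_i/v_j)\sigma_{E_i}^2$. Hence, by \eqref{choice},
\begin{equation}\label{shape}
\sigma_{E_j}\le\sqrt{w_n}\,\ell_n\le\sigma_{E_j}+1/j\quad\text{on }B_1^* .
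\end{equation}

\emph{Step 3. The cluster sets.}
The first inequality in \eqref{shape} gives $\tau_n(E_j,\eps)\le w_n$ for
$n_j\le n<n_{j+1}$. Each $E_j$ is repeated infinitely often, so \eqref{choice}
shows that $E_j\in\cE$. Thus $\cA'\subset\cA$.

If $f\notin\cA'$, there are $\theta>1$ and $\eps>0$ with
$d(f,\sqrt\theta\,\cA')>2\eps$. By \eqref{shape} and Lemma \ref{comp},
$J_n(f,\eps)\ge\theta w_n$ for large $n$. Then \eqref{conv} and Theorem
\ref{crit} give $f\notin\cA$. So $\cA=\cA'$. The formula for $A$ follows, since
$A$ is closed and equals $\{f(1):f\in\cA\}$ by Theorem \ref{th2}.

\emph{Step 4. Compactness.}
Let $A$ be compact and $\eps>0$. Let $B_0$ be a finite-dimensional subspace such
that $d(x,B_0)\le\eps$ for all $x\in A$. If $\phi\in B_1^*$ vanishes on $B_0$,
then \eqref{shape} gives $\ell_n^2(\phi)\le4\eps^2/w_n$ for large $n$. Apply
Theorem \ref{thB} in $B/B_0$ to the images of the $Y_i/c_n$, with $u=4\eps$.
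For large $n$ we obtain
\[
\PP\Bigl\{\max_{k\le n}d(S_k,B_0)>5\eps c_n\Bigr\}\le e^{-2w_n}+C\eta_n .
\]
In each interval $[2^i,2^{i+1})$ choose the $n$ which minimizes the right-hand
side. By \eqref{facts} and \eqref{conv}, the resulting bounds are summable. So
by \eqref{c2}, $\limsup_kd(S_k/c_k,B_0)\le40\eps$ a.s. The choice $B_0=\{0\}$,
with $\eps$ large, shows that $\{S_k/c_k\}$ is bounded. Since $\eps$ can also be
taken arbitrarily small, this sequence is almost surely totally bounded.
Proposition \ref{compact} now applies.

\emph{Step 5. Necessity of \eqref{univ}.}
Let $X$ be any mean zero vector satisfying \eqref{c3}. Suppose that the second
part of \eqref{univ} fails. Then there are $m\ge2$ and $\theta>1$ with
$c_{mn}^2/(mn)\ge\theta c_n^2/n$ for large $n$. Hence
$c_j^2/c_n^2\le C(j/n)^{1+\gamma}$ for all $j\le n$ and some $\gamma>0$. With
$c_0=0$ we get
\[
\sum_n\frac{\|T_n\|^2}{n}\le2\sum_n\frac{\E[|X|^2I\{|X|\le c_n\}]}{c_n^2}
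\le C\sum_jj\,\PP\{c_{j-1}<|X|\le c_j\}<\infty .
\]
Now $J_n(f,\eps)\ge(\|f\|-\eps)_+^2/\|T_n\|^2$ and $e^{-t}\le1/t$. So Theorem
\ref{crit} gives $\cA\subset\{0\}$.

Suppose next that the first part of \eqref{univ} fails. Then
$c_N^2/N\le C\log\log N$ for infinitely many $N$. Summing over $n\le N$ and
using \eqref{c1}, we see that
\[
\alpha=\sup\Bigl\{a\ge0:\sum_nn^{-1}\exp(-a^2c_n^2/(2n))=\infty\Bigr\}>0 .
\]
Let $D_k$ be the image of the unit ball of $L^2(\mu)$ under
$h\mapsto\E[h(X)XI\{|X|\le c_k\}]$. These convex sets increase with $k$, and
their support functions are $\sigma_k=c_k\ell_k/\sqrt{2k}$. So
$D=\cl\bigcup\{aD_k:k\ge1,\ 0<a<\alpha\}$ is convex. We show that $A=D$
whenever $S_n/c_n\to0$ in probability. It follows that $\cF$ cannot consist of
two nonparallel segments.

If $x\in aD_k$ with $a<\alpha$, then $\tau_n([-x,x],\eps)\le a^2c_n^2/(2n)$ for
$n\ge k$. So $x\in A$ by Theorem \ref{th2}, and $D\subset A$. If $x\notin D$,
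choose $\phi\in B_1^*$ and $\eps>0$ with $\phi(x)-\eps>\sup_D\phi$, and let
$\sigma=\sup_k\sigma_k(\phi)$. If $\sigma=0$, then
$\tau_n([-x,x],\eps)=\infty$ for all $n$. Otherwise $\sup_D\phi=\alpha\sigma$,
and $\tau_n([-x,x],\eps)\ge a^2c_n^2/(2n)$ with
$a=(\phi(x)-\eps)/\sigma>\alpha$. In both cases $x\notin A$.\qed

\section{Proof of Theorem \ref{th4}}\label{sec8}

We use the solution of Fejes T\'oth's zone conjecture, in the case of equal
widths.

\begin{known}[Jiang and Polyanskii \cite{JP}; see also \cite{OM}]\label{thC}
For any unit vectors $z_1,\ldots,z_d\in\R^r$ there is a unit vector $y\in\R^r$
with $|\langle z_i,y\rangle|\ge\sin(\pi/(2d))$ for all $i$.
\end{known}

We need an anisotropic version, which we obtain by changing the Euclidean
structure.

\begin{lem}\label{plank}
Let $d\ge2$ and $w_1,\ldots,w_d\in\R^r$, and let $G$ be a positive semidefinite
$r\times r$ matrix with $\tr G\le1$. Then there is a unit vector $u\in\R^r$ such
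that
\[
\langle w_i,Gw_i\rangle\le\kappa_d^2\,\langle w_i,u\rangle^2,\qquad1\le i\le d .
\]
\end{lem}

\begin{proof}
Put $\beta=\pi/(2d)\le\pi/4$ and $\gamma=\kappa_d^{-2}=2\sin^2\beta\le1$. The
case $r=1$ is trivial, so let $r\ge2$. By approximation and scaling we may
assume that $G$ is positive definite with trace one, and that
$\langle w_i,Gw_i\rangle=1$ for all $i$. Then $|w_i|>1$. Define
\[
N=\cos(2\beta)\,I+2G,\qquad M_i=N^{1/2}(w_iw_i^{\top}-\gamma I)N^{1/2}.
\]
The eigenvalues $\nu_1\ge\cdots\ge\nu_r>0$ of $N$ satisfy
$\nu_1+\nu_2\le2\cos2\beta+2=4\cos^2\beta$, and hence
$\nu_1\nu_2\le4\cos^4\beta$.

Fix $i$ and put $s=|w_i|^2-\gamma>0$. By Sylvester's law of inertia, $M_i$ has
one positive eigenvalue $a$, and negative eigenvalues $-b_j$ with
$b_1\ge\cdots\ge b_{r-1}>0$. Since $-M_i$ is a rank-one perturbation of
$\gamma N$, interlacing gives $b_j\ge\gamma\nu_{j+1}$. Using this for $j\ge2$ in
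the trace of $M_i$, we find
\begin{align*}
a-b_1&\ge\langle w_i,Nw_i\rangle-\gamma(\nu_1+\nu_2)\\
&\ge|w_i|^2\cos2\beta+2-2\sin^22\beta=(s+2\cos^2\beta)\cos2\beta .
\end{align*}
Using it in $|\det M_i|=s\gamma^{r-1}\det N$, we find
\[
ab_1\le s\gamma\nu_1\nu_2\le2s\cos^2\beta\,\sin^22\beta .
\]
As $s+2\cos^2\beta\ge2\sqrt{2s\cos^2\beta}$, these two bounds imply
\[
\sqrt{a/b_1}-\sqrt{b_1/a}\ge2\cot2\beta=\cot\beta-\tan\beta .
\]
Therefore $a\sin^2\beta\ge b_1\cos^2\beta$.

Let $z_i$ be a unit eigenvector of $M_i$ for its positive eigenvalue, and take
$y$ from Theorem \ref{thC}. For each $i$ we then have
$\langle y,M_iy\rangle\ge a\sin^2\beta-b_1\cos^2\beta\ge0$. This says that
$u=N^{1/2}y/|N^{1/2}y|$ satisfies $\langle w_i,u\rangle^2\ge\gamma$.
\end{proof}

Now let $E\in\cE$ be the image of the unit ball of $\R^r$ under the matrix $T$
with rows $w_1,\ldots,w_d$, and let $f\in\cK_E$. Then $f=Tg$, where
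$G=\int_0^1g'(t)g'(t)^{\top}dt$ has trace at most one. Take $u$ from Lemma
\ref{plank} and put $x=Tu\in E\subset A$. Then
\[
\int_0^1f_i'(t)^2\,dt=\langle w_i,Gw_i\rangle\le\kappa_d^2x_i^2,
\qquad1\le i\le d .
\]
So $f\in\kappa_d\Pi(A)$, and \eqref{main} gives $\cA\subset\kappa_d\cl\Pi(A)$.
If $A$ is bounded, then $\Pi(A)$ is a continuous image of the compact set
$A\times\cK^d$, and hence is closed.

For sharpness, let $T$ have the rows $w_i=(\cos(\pi i/d),\sin(\pi i/d))$,
$1\le i\le d$. Let $X=TZ$ with $Z$ standard normal in $\R^2$. For
$c_n=\sqrt{2n\log\log n}$, Strassen's theorem shows that $A$ is the image of the
unit disc under $T$ and that $\cA=\cK_A$. Choose $g:[0,1]\to\R^2$ with $g(0)=0$
and $\int_0^1g'g'^{\top}=I/2$. Then $f=Tg\in\cA$, and $\int_0^1(f_i')^2=1/2$ for
all $i$. On the other hand, every $x\in A$ has a coordinate with
$|x_i|\le\sin(\pi/(2d))$. So $f\in\kappa\Pi(A)$ forces $\kappa\ge\kappa_d$.\qed

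\begin{remark}
Consider minimizing $|u|^2$ over real vectors subject to $d$ constraints
$\langle w_i,u\rangle^2\ge1$. Lemma \ref{plank} and the planar configuration
above show that the worst ratio between this minimum and its semidefinite
relaxation is exactly $\kappa_d^2$. Luo, Sidiropoulos, Tseng and Zhang
\cite{LSTZ} proved that this ratio is of order $d^2$. The planar configuration
is the known extremal example for that order and for Theorem \ref{thC}.
\end{remark}

\section{An example}\label{sec9}

We finish by showing that Theorem \ref{th2} fails without boundedness in
probability.

\begin{propo}
Let $B=\ell_1$, and let $c_n=\sqrt n\,\log\log\log n$ for large $n$. There is a
symmetric $X$ with $\E|X|^2<\infty$ such that $0\in A$ and $\cA=\emptyset$.
\end{propo}

\begin{proof}
Put $N_j=2^{10j}$, $n_1=2N_1$ and $n_{j+1}=\lceil\exp\exp(N_j^{3/2})\rceil$.
Let $X$ have independent symmetric coordinates, arranged in groups of sizes
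$N_1,N_2,\ldots$. A coordinate in group $j$ is nonzero with probability
$\pi_j=N_j/n_j$, and it then has modulus $\sqrt{v_j/\pi_j}$, where
$v_j=2^{-j}/N_j$. We have $\E|X|=\sum_jN_j\sqrt{v_j\pi_j}<\infty$, and the
variance of $|X|$ is at most $\sum_jN_jv_j=1$. So $\E|X|^2<\infty$, and
\eqref{c3} holds.

\emph{Step 1. $\cA$ is empty.}
Let $j$ be large and $n_j\le n<n_{j+1}$. Put $M=\lfloor N_j^{3/4}\rfloor$ and
$k=\lfloor n/M\rfloor$, so that $k\pi_j\ge1$. A coordinate of $S_k$ in group $j$
has variance $kv_j$ and fourth moment at most $4k^2v_j^2$. By the
Paley--Zygmund inequality, its modulus exceeds $\sqrt{kv_j}/2$ with probability
at least $1/8$. Hoeffding's inequality then gives
\[
\PP\{|S_k|<N_j\sqrt{kv_j}/32\}\le e^{-N_j/128}.
\]
Here $N_j\sqrt{kv_j}\ge2^{3j/4}\sqrt{n/2}$, whereas $c_n\le Cj\sqrt n$. Looking
at $M$ disjoint blocks of length $k$, we obtain
$\PP\{\|s_n\|<1\}\le\exp(-MN_j/128)$. Since
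$\sum_{n<n_{j+1}}n^{-1}\le2\exp(N_j^{3/2})$, the series
$\sum_nn^{-1}\PP\{\|s_n\|<1\}$ converges. By Theorem \ref{th1},
$\cA=\emptyset$.

\emph{Step 2. $0\in A$.}
For large $j$ put $b=2\lceil\exp(N_j^{5/4})\rceil$ and $k_l=b^{4l}$,
$1\le l\le b$. Then $k_b\le\sqrt{n_{j+1}}$. Let $S_k'$ be the projection of
$S_k$ onto the $D\le2N_j$ coordinates of the first $j$ groups. With probability
tending to one as $j\to\infty$, we have $S_k=S_k'$ for all $k\le k_b$. Since
$\E|S_k'|\le\sqrt{Dk}$, with probability at least $1-\sqrt D/b\to1$ we also have
$|S'_{k_{l-1}}|\le\sqrt{k_l}$ for all $2\le l\le b$.

Each coordinate of $S'_{k_l}-S'_{k_{l-1}}$ is the difference of two i.i.d.\
centered variables with variance at most $k_l$. Cut
$[-2\sqrt{k_l},2\sqrt{k_l}]$ into $4D$ equal intervals. By the Chebyshev and
Cauchy--Schwarz inequalities, the two variables fall into the same interval with
probability at least $1/(8D)$. So the independent events
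$\{|S'_{k_l}-S'_{k_{l-1}}|\le\sqrt{k_l}\}$, $2\le l\le b$, each have probability
at least $(8D)^{-D}$, and $b(8D)^{-D}\to\infty$. Hence, with probability tending
to one as $j\to\infty$, we have $|S_{k_l}|\le2\sqrt{k_l}$ for some $l$. As
$c_n/\sqrt n\to\infty$, this shows that $0\in A$.
\end{proof}

\end{document}
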